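\documentclass[reprint,amsmath,amssymb,aps,nofootinbib]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{bm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cM}{\mathcal{M}}
\begin{document}

\title{Model-Independent Identification of Exotic Hadrons in the
$\Lambda_b \to J/\psi\,\phi\,\Lambda$ Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the decay $\Lambda_b\to J/\psi(\mu^+\mu^-)\,\phi(K^+K^-)\,\Lambda(p\pi^-)$ is, generically, a complete experiment at each point of its Dalitz plot. Neither meson decay analyzes vector polarization, yet the angular distribution fixes all 36 complex amplitudes, up to a change of basis for the $\Lambda_b$ spin. This holds under two conditions on the distribution itself, which fail only for a set of amplitudes of measure zero. No isobar model or partial-wave truncation is used.
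In the $J/\psi\,\phi$ channel one obtains separate spectra for the $X(4140)$ and a $2^{++}$ $X(4160)$. In the $J/\psi\,\Lambda$ channel, an $S$-wave pentaquark of any mass appears in only one of two spin-resolved spectra, and it shifts a measurable matrix by at least the square root of its signal-to-background ratio. For any partial wave, over a polynomial background of unknown degree, its mass, width, spin and parity are generically unique. These results carry over to $\phi\,\Lambda$ resonances and to the decays in which the $P_{cs}(4459)$ and $P_{cs}(4338)$ were reported.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to show that the exotic hadrons expected in the three two-body channels of $\Lambda_b\to J/\psi\,\phi\,\Lambda$ can be separated and identified without a model for their production. This decay was observed by CMS \cite{CMS} and proposed as a probe of exotic states by Magas, Ramos, Somasundaram and Tena Vidal \cite{Magas}. We recall the experimental situation first, and the theoretical one afterwards.

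In $B^+\to J/\psi\,\phi K^+$, LHCb finds a $1^{++}$ state $X(4140)$ that is much broader than in earlier measurements \cite{LHCbX}. In the $J/\psi\,\Lambda$ system, LHCb has reported evidence for the $P_{cs}(4459)$ in $\Xi_b^-\to J/\psi\,\Lambda K^-$ \cite{Pcs1} and the observation of the $P_{cs}(4338)$ in $B^-\to J/\psi\,\Lambda\bar p$ \cite{Pcs2}. The first analysis left the spin and parity open, and the second prefers $1/2^-$. Both are fits of amplitude models, in which the interfering contributions have to be parametrized.

On the theoretical side, the broad $J/\psi\,\phi$ structure has been interpreted as a narrow $X(4140)$ together with a $2^{++}$ $D_s^*\bar D_s^*$ molecule, the $X(4160)$ \cite{Wang,Molina}. Strange pentaquarks were predicted in Ref.~\cite{Wu}. Reference~\cite{Magas} combined these ingredients in a model for the spin-summed mass spectra of $\Lambda_b\to J/\psi\,\phi\,\Lambda$. There the two-resonance scenario is recognized by a threshold cusp, which becomes hard to see when the $X(4140)$ is strong. The pentaquark is found to be detectable between $4450$ and $4500$~MeV. At higher masses the cuts that remove the $X$ background also remove the signal. Later work has added the $P_{cs}(4459)$ with a free production strength \cite{Liu} and has treated $\Lambda_b\to\eta_c\,\phi\,\Lambda$ \cite{Lyu}. These conclusions depend on the assumed mechanisms. The model-independent method of Legendre moments \cite{LHCbMI} can show that reflections do not explain a structure, but it does not give the amplitude or the quantum numbers of that structure.

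The decay angles of the three hadrons carry much more information. The known obstacle is that a vector meson decaying to two leptons or two pseudoscalars does not reveal its vector polarization \cite{Kloet}. Tomography of a $\Lambda$ and a vector meson by angular moments is therefore incomplete \cite{Kanachova}. For the two-body decay $\Lambda_b\to J/\psi\,\Lambda$, where there are only four amplitudes, the spin state has been studied in Ref.~\cite{Li}.

We overcome this obstacle for the general three-body amplitude by combining two old ideas. One is that angular momentum limits the rank of a density matrix \cite{Eberhard}, which was used to reconstruct quasi-two-body amplitudes in Ref.~\cite{Doncel}. The other is that ambiguities of an amplitude correspond to conjugating factors of a polynomial \cite{Barrelet}, and that polynomials in several variables usually have no factors \cite{Bruck}. A related result for rank-one matrix polynomials in one variable is given in Ref.~\cite{Usevich}. Here the object to be factorized is a $2\times2$ matrix of biquadratic forms. To our knowledge, the uniqueness criterion and the reconstruction given below are new.

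Section~II explains why a reconstruction may be possible. Section~III states the main result, and Sec.~IV applies it to the three mass distributions. The proofs are in the appendices.

\section{General Motivation: Spin Observables}

The states of interest overlap on the Dalitz plot, but they differ in spin. An $S$-wave $J/\psi\,\phi$ pair has total spin $S=0,1,2$ for $J^{PC}=0^{++},1^{++},2^{++}$. An $S$-wave $J/\psi\,\Lambda$ pair has total spin $J=1/2$ or $3/2$, selected by
\begin{equation}
\Pi_{1/2}=\frac{1-\bm S_\psi\cdot\bm\sigma}{3},\qquad
\Pi_{3/2}=\frac{2+\bm S_\psi\cdot\bm\sigma}{3}.
\label{proj}
\end{equation}
Different total spins do not interfere in the rate, so spin-resolved spectra would separate these states.

At a fixed Dalitz point the three final spins are described by an unnormalized $18\times18$ density matrix $\rho$, with $324$ real entries. The decay angles measure $6\times6\times4=144$ linear combinations of them. The operator $\bm S_\psi\cdot\bm\sigma$ is not among these, so no angular moment gives the spectra defined by Eq.~(\ref{proj}).

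The $\Lambda_b$, however, has only two spin states. Hence $\rho$ has rank at most two and depends on at most $72-4=68$ real parameters. This count makes a reconstruction conceivable, but it does not exclude multiple solutions, and we shall meet amplitudes for which they occur. What is needed is a criterion that rules them out.

\section{Formalism}

We treat the $J/\psi$, $\phi$ and $\Lambda$ as narrow and neglect the muon mass. The data are understood to be corrected for acceptance and for $K^+K^-$ pairs that do not come from the $\phi$. We integrate over the overall orientation of the event, which removes any dependence on the $\Lambda_b$ polarization.

\subsection{Decay Amplitude}

Fix an interior point of the Dalitz plot. We use canonical spin states in the rest frame of the pair under study, with axes attached to the decay plane. In this basis spins and orbital angular momentum couple exactly as they do nonrelativistically \cite{Chung}, and ``$S$ wave'' is meant in this sense. Choosing another pair, or helicity states, rotates each spin by a known angle.

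Let $i$ and $j$ be Cartesian polarization indices of the $J/\psi$ and the $\phi$. The most general amplitude consists of nine complex $2\times2$ matrices $M_{ij}$, with rows labelled by the $\Lambda$ spin and columns by the $\Lambda_b$ spin. Stacking them gives an $18\times2$ matrix $\cM$, and
\begin{equation}
\rho=\cM\cM^\dagger .
\end{equation}
The Dalitz density is proportional to $\Tr\rho$. Knowing $\rho$ is equivalent to knowing $\cM$ up to $\cM\to\cM U$ with $U\in U(2)$. We also write
\begin{equation}
M(\bm e,\bm k)=\sum_{ij}e_ik_jM_{ij},
\end{equation}
which amounts to replacing the two polarization vectors by variables $\bm e$ and $\bm k$.

Two special cases will serve as examples. Let $\hat{\bm z}$ be the $\Lambda$ direction in the $J/\psi\,\phi$ frame, and define
\begin{equation}
\begin{gathered}
\bm w=\bm e\times\bm k,\qquad \bm u=\hat{\bm z}\times\bm w,\\
\bm\tau=k_z\bm e+e_z\bm k-\tfrac23(\bm e\cdot\bm k)\hat{\bm z}.
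\end{gathered}
\end{equation}
An $X(4140)$ produced in $S$ wave and an $X(4160)$ produced in $P$ wave, as in Ref.~\cite{Magas}, give\footnote{References~\cite{Magas,Liu} use the operator $w_z$ for the $X(4160)$. It gives the same spin-summed rate at tree level, but it has $S=1$. Angular correlations require the $S=2$ operator $\bm\sigma\cdot\bm\tau$.}
\begin{equation}
M_{\rm I}=\bm\sigma\cdot(a\,\bm w+b\,\bm\tau),
\label{MI}
\end{equation}
where $a$ and $b$ contain the two line shapes. The second example is
\begin{equation}
M_{\rm II}=a\,\bm e\cdot\bm k+i\bm\sigma\cdot(b\,\bm w+c\,\bm u).
\label{MII}
\end{equation}
In the nonrelativistic limit it describes a single $X(4140)$, with $S$- and $P$-wave production amplitudes $b_0$ and $c$, together with a pentaquark that is produced and decays in $S$ wave. If $f$ is the pentaquark amplitude, then
\begin{equation}
a=\kappa f,\quad b=b_0+f,\quad
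\kappa=\begin{cases}1,&J=1/2,\\-2,&J=3/2.\end{cases}
\label{kappa}
\end{equation}
This follows because the two pentaquark operators are proportional to $(\bm\sigma\cdot\bm e)(\bm\sigma\cdot\bm k)$ and $\bm e\cdot\bm k-\frac13(\bm\sigma\cdot\bm e)(\bm\sigma\cdot\bm k)$.

\subsection{Angular Distribution}

Let $\bm n$, $\bm k$ and $\bm p$ be the directions of the $\mu^+$, $K^+$ and proton in the rest frames of their parents. The three decays supply the factors $\delta_{ii'}-n_in_{i'}$, $k_jk_{j'}$ and $1+\alpha\,\bm\sigma\cdot\bm p$, with $\alpha\simeq0.75$ \cite{PDG}. The angular distribution is thus
\begin{equation}
I=\frac92\sum_{\bm e\perp\bm n}
\Tr\big[(1+\alpha\,\bm\sigma\cdot\bm p)H(\bm e,\bm k)\big],
\label{I}
\end{equation}
where the sum runs over two real orthonormal vectors and
\begin{equation}
H(\bm e,\bm k)=M(\bm e,\bm k)\,M^\dagger(\bm e,\bm k).
\label{H}
\end{equation}
With brackets denoting averages over directions, $\langle I\rangle=\Tr\rho$. Equation~(\ref{I}) can be inverted (Appendix~\ref{sums}):
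\begin{equation}
H(\bm n,\bm k)=\frac1{18}\Big\langle
\Big(1+\frac3\alpha\,\bm\sigma\cdot\bm p\Big)
\big(3\langle I\rangle_{\bm n}-2I\big)\Big\rangle_{\bm p}.
\label{inv}
\end{equation}
So $H$ is measured, and its coefficients are the $144$ observables of Sec.~II.

From now on we regard $H$ as a polynomial, homogeneous of degree two in each of $\bm e$ and $\bm k$, and allow complex arguments. A bar or a dagger on a polynomial conjugates its coefficients and leaves the variables unchanged. Dot products involve no conjugation, and factors may have complex coefficients.

\subsection{Reconstruction of the Full Amplitude}

We call a distribution, and any amplitude that produces it, \emph{regular} if it satisfies two conditions:
\begin{itemize}
\item[(R1)] $\det H$ has no nonconstant factor that depends on $\bm k$ alone.
\item[(R2)] For some real $\bm k_0$, the quartic $\det H(\bm e,\bm k_0)$ is nonzero and has no linear factor, and the matrix $H(\bm e,\bm k_0)$ is nonzero for every complex $\bm e\neq0$.
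\end{itemize}
Both refer only to the measured $H$, and neither depends on the spin basis. Our main result is the following.

\emph{A regular angular distribution determines $\rho$. Any two amplitudes that produce it are related by $\cM'=\cM U$ with $U\in U(2)$. Moreover, there is a finite constant $K$, depending on $\rho$, such that every other amplitude satisfies}
\begin{equation}
\|\rho'-\rho\|\le K\,\|H'-H\|.
\label{stab}
\end{equation}
Here $\|\cdot\|$ is the Euclidean norm of the coefficients. The proof, in Appendix~\ref{unique}, also gives the solution:
\begin{enumerate}
\item Factorize $\det H$. It has exactly two irreducible factors, which can be taken to be conjugate.
\item For each factor $D$, solve
\begin{equation}
H\,Y=D\,X,
\label{lin}
\end{equation}
where $X$ and $Y$ are columns of two bilinear forms in $\bm e,\bm k$. This is a linear system with $36$ unknowns. For one factor it has only the zero solution. For the other the solutions form a two-dimensional space.
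\item Let $\mathsf X$ be the $2\times2$ matrix whose columns are two independent solutions $X$. Then $G=\mathsf X^{-1}H(\mathsf X^\dagger)^{-1}$ is a constant positive matrix, and
\begin{equation}
M=\mathsf X\,G^{1/2}U .
\label{sol}
\end{equation}
\end{enumerate}

With finite data one would fit $\cM$ to the measured coefficients $\hat H$ by least squares. By Eq.~(\ref{stab}) and the triangle inequality, the best fit gives $\rho$ with an error of at most $2K\|\hat H-H\|$. Errors from statistics, binning and resolution therefore propagate at most linearly.

Regularity is the normal situation. We show in Appendix~\ref{regular} that the amplitudes that are not regular have measure zero. The same is true within any connected analytic family of models that has one regular member. In particular,
\begin{itemize}
\item $M_{\rm I}$ is regular if $\im(a\bar b)\neq0$;
\item $M_{\rm II}$ is regular if $\im(a\bar b)$, $\im(a\bar c)$, $\im(b\bar c)$ and $b^2+c^2$ are all nonzero.
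\end{itemize}

Neither condition can be dropped. For a complex vector $\bm v$, the amplitudes $N(\bm e)\,\bm v\cdot\bm k$ and $N(\bm e)\,\bar{\bm v}\cdot\bm k$ have the same $H$, and for generic $N$ they violate only (R1). For $M_{\rm II}$ with $c=0$, the pairs $(a,b)$ and $(-\bar a,\bar b)$ have the same $H$, and generically they violate only (R2).

The proof also covers $\Xi_b^-\to J/\psi\,\Lambda K^-$ and $B^-\to J/\psi\,\Lambda\bar p$. There the variable $\bm k$ is absent and (R2) is the only condition. In the $B$ decay the columns of $M$ are labelled by the antiproton spin.

\section{Results}

\subsection{The $J/\psi\,\phi$ Mass Distribution}

Let $P_S$ project on total $J/\psi\,\phi$ spin $S$. At every regular point the data determine the three densities
\begin{equation}
N_S=\Tr(P_S\rho),\qquad N_0+N_1+N_2=\Tr\rho .
\end{equation}
Integrating over the other Dalitz variable gives three mass spectra. For $S$-wave decays, the $X(4140)$ contributes only to $N_1$ and a $2^{++}$ $X(4160)$ only to $N_2$, whatever the weak vertices are.

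The two-resonance amplitude (\ref{MI}) is regular unless $a\bar b$ is real. For Breit-Wigner line shapes with different poles this happens only at isolated masses. The two line shapes are therefore obtained separately for every nonzero value of their relative weight, whether or not a cusp is visible in their sum.

One combination of the $N_S$ needs neither regularity nor fine binning. With $\cos\chi=\bm n\cdot\bm k$, every amplitude satisfies (Appendix~\ref{sums})
\begin{equation}
\big\langle(2-5\cos^2\chi)\,I\big\rangle=N_0+\tfrac25N_2 .
\label{filter}
\end{equation}
The analogous angle was used to test the quantum numbers of the $X(3872)$ \cite{Belle}. The weighted spectrum vanishes if and only if the amplitude is purely $S=1$. This identifies the scenario with a single broad $X(4140)$, which by itself is not regular.

In that scenario the weight has variance $17/7$. If instead a fraction $f_2$ of the events has $S=2$ and the rest has $S=1$, the mean weight is $2f_2/5$. It lies five standard errors of the null hypothesis away from zero for
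\begin{equation}
N_{\rm ev}=\frac{25\times17/7}{(2f_2/5)^2}\simeq\frac{380}{f_2^2}
\end{equation}
events, for an ideal sample with uniform acceptance. The full reconstruction then decides whether the excess has spin 0 or spin 2.

\subsection{The $J/\psi\,\Lambda$ Mass Distribution}

Write $\cM=A+B$, where $B$ is the contribution of a pentaquark of spin $J$ decaying in $S$ wave and $A$ is everything else. For any mass, line shape and production mechanism,
\begin{equation}
\Pi_JB=B .
\label{swave}
\end{equation}
This covers the rescattering mechanism of Ref.~\cite{Magas} as well as direct production.

Suppose first that $A$ consists of $1^{++}$ $S$-wave $J/\psi\,\phi$ states. The weight in Eq.~(\ref{filter}) then removes both $A$ and its interference with $B$ from the expected spectrum. The fraction $r_J$ of the pentaquark yield that survives is (Appendix~\ref{sums})
\begin{equation}
r_{1/2}=\frac13,\qquad \frac1{15}\le r_{3/2}\le\frac23 .
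\label{rJ}
\end{equation}
No phase space is cut, so this holds at $4550$~MeV just as at $4450$~MeV. The background still contributes to the statistical fluctuations.

Now let $A$ be arbitrary, and let $\cM$ be regular so that $\rho$ is known. With $Q=1-\Pi_J$, Eq.~(\ref{swave}) gives
\begin{equation}
Q\rho Q=RR^\dagger,\qquad R=QA .
\label{control}
\end{equation}
\emph{The pentaquark, including its interference with the background, is absent from $\Tr(Q\rho)$.} A peak or dip due to it can appear only in the spectrum $\Tr(\Pi_J\rho)$ of its own spin.

The other spin channel also provides a phase reference. Assume that $R$ has rank two, which can be checked from Eq.~(\ref{control}), and form the measurable matrix
\begin{equation}
Z=\Pi_J\,\rho\,Q\,(Q\rho Q)^{+}.
\end{equation}
Here $(Q\rho Q)^+=R(R^\dagger R)^{-2}R^\dagger$ is the inverse of $Q\rho Q$ on its range. Since $\Pi_J\rho Q=(\Pi_JA+B)R^\dagger$, we find
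\begin{equation}
Z=Z_A+B\,(R^\dagger R)^{-1}R^\dagger ,
\label{Z}
\end{equation}
where $Z_A$ is the value for $B=0$. Thus $Z-Z_A$ is exactly linear in $B$ and does not involve $\bar B$. Where the background and the couplings vary slowly, the entries of $Z$ trace shifted, rotated and rescaled copies of the Argand curve of the pentaquark.

The eigenvalues of $R^\dagger R$ are at most $\Tr AA^\dagger$, so
\begin{equation}
\|Z-Z_A\|^2=\Tr\big[B(R^\dagger R)^{-1}B^\dagger\big]
\ge\frac{\Tr BB^\dagger}{\Tr AA^\dagger}.
\label{bound}
\end{equation}
A pentaquark whose local rate is $1\%$ of the background therefore moves $Z$ by at least $0.1$, for every mass and production phase. The mass spectrum has no such guarantee, since its interference term $2\re\Tr BA^\dagger$ can vanish or cancel against $\Tr BB^\dagger$.

We next drop the $S$-wave assumption. Let $m$ be the $J/\psi\,\Lambda$ mass and $\theta$ the helicity angle of the pair. Suppose that, in some window of $m$ and some interval of $\theta$,
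\begin{equation}
\cM=A(m,\theta)+\frac{B(\theta)}{m-m_P+i\Gamma/2},\qquad\Gamma>0 .
\label{pole}
\end{equation}
Here $B(\theta)$ is the residue of a state with any definite spin and parity. The background $A$ is a polynomial in $m$ of unknown degree, with arbitrary dependence on $\theta$ and on the spins. For each $\theta$ we require that $\cM$ be regular at one mass, and that $(m-m_P+i\Gamma/2)\,\cM$ have rank two for all complex $m$. The latter fails only if all its $2\times2$ minors share a root. We prove in Appendix~\ref{JP}:

\emph{Among all amplitudes of the form (\ref{pole}), the angular distribution fixes $m_P$, $\Gamma$, the matrix $BB^\dagger$ and the spin $J$. It also fixes the parity, provided the resonance has nonzero polarization of rank $2J$ for at least one $\phi$ helicity.}

Since $BB^\dagger$ is unique, so is the pentaquark yield in this region. The constructive and destructive solutions familiar from fits to a mass spectrum cannot both survive.

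It remains to look at the simplest exception to regularity. This is Eq.~(\ref{MII}) with $c=0$, in which every orbital angular momentum vanishes. Equation~(\ref{I}) gives
\begin{equation}
\begin{split}
I=9\big[&|a|^2\sin^2\chi+|b|^2(1+\cos^2\chi)\\
&-2\alpha\,\im(a\bar b)\cos\chi\;\bm p\cdot(\bm n\times\bm k)\big].
\end{split}
\end{equation}
The sign of $\re(a\bar b)$ is lost at a single mass, but the mass dependence still reveals the spin. By Eq.~(\ref{kappa}), to first order in $f$,
\begin{equation}
\Big(\frac{|b|^2-|b_0|^2}{2},\ \im(a\bar b)\Big)
=\big(\re(f\bar b_0),\ \kappa\im(f\bar b_0)\big).
\end{equation}
For constant $b_0$ and a Breit-Wigner $f$, this point runs counterclockwise on a circle if $J=1/2$. It runs clockwise on an ellipse of axis ratio two if $J=3/2$.

\subsection{The $\phi\,\Lambda$ Mass Distribution}

Once $\rho$ is known, the two vector mesons are on the same footing. Equations~(\ref{swave}) and (\ref{control})--(\ref{bound}), and the statement below Eq.~(\ref{pole}), hold for a $\phi\,\Lambda$ resonance after exchanging $J/\psi$ and $\phi$. Regularity need not be checked again, since it is a property of the distribution as a whole.

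This applies to the state near $2160$~MeV of Ref.~\cite{OsetRamos}, which gives only a tiny bump in the spectrum of Ref.~\cite{Magas}. Equation~(\ref{bound}) shows that its effect on the corresponding matrix $Z$ is of first order in its amplitude, whatever the phase. Its coupling to $\phi\,\Lambda$ is small, however, and we do not claim that it can be observed with a realistic sample.

\section{Conclusion}

We have proved that, outside a set of measure zero, the angular distribution of $\Lambda_b\to J/\psi\,\phi\,\Lambda$ at a single Dalitz point determines the whole final spin state. The criterion is stated in terms of the distribution, the solution is stable, and it follows from one factorization and a linear system.

This replaces the model-dependent signatures of Refs.~\cite{Magas,Liu} by a direct separation of the states. The $X(4140)$ and the $X(4160)$ fall into different $J/\psi\,\phi$ spectra. An $S$-wave pentaquark, anywhere in the allowed mass range, falls into the $J/\psi\,\Lambda$ spectrum of its own spin and obeys the lower bound (\ref{bound}). Under the conditions stated below Eq.~(\ref{pole}), the spin and parity are determined for any partial wave. The same reconstruction is available in the channels where the $P_{cs}(4459)$ and $P_{cs}(4338)$ were reported.

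These results say what the data determine, and they do not predict production rates. The full reconstruction uses $144$ moments per bin, and the constant $K$ can be large near exceptional amplitudes. It will need samples far larger than that of Ref.~\cite{CMS}, and we have not estimated their size. The moment (\ref{filter}) can already be informative with about a thousand events if the $X(4160)$ dominates.

\appendix

\section{Uniqueness and Stability}
\label{unique}

Let $M$ be regular and put $\Delta=\det M$, so that $\det H=\Delta\bar\Delta$. The polynomial $\Delta$ has degree two in each of $\bm e$ and $\bm k$. For a $2\times2$ matrix the adjugate is linear in the entries, so $\adj M$ is bilinear, and $M\adj M=(\adj M)M=\Delta$.

\emph{1. $\Delta$ is irreducible.} A factor depending on $\bm k$ alone is excluded by (R1). Two factors that are each linear in $\bm e$ are excluded by (R2).

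\emph{2. The equation $HY=\Delta X$ has only the zero solution.} Set $\bm k=\bm k_0$. By (R2), $\Delta(\bm e)$ is a nondegenerate quadratic form. The linear map $\bm e\mapsto M(\bm e)$ is then injective, so its image is a hyperplane $\{N:\Tr EN=0\}$ of $2\times2$ matrices. If $E$ had rank one, this hyperplane would consist of triangular matrices in suitable bases, and $\Delta$ would factorize. Hence $E$ is invertible. Since $\sigma_y$ times a traceless matrix is symmetric,
\begin{equation}
M(\bm e)=C\,\Sigma(\bm e),\qquad C=(\sigma_yE)^{-1},
\end{equation}
where $\Sigma$ is a linear bijection from $\mathbb C^3$ to the symmetric matrices.

For $t\in\mathbb C^2$ define $\bm e(t)$ by $\Sigma(\bm e(t))=tt^T$. These vectors are quadratic in $t$, are nonzero for $t\ne0$, span $\mathbb C^3$, and satisfy $\Delta(\bm e(t))=0$. We have
\begin{equation}
H(\bm e(t))=Ct\;y(t),\qquad y(t)=t^TM^\dagger(\bm e(t)).
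\end{equation}
The entries $y_1,y_2$ of the row $y$ are cubic forms in $t$. By (R2) they have no common zero with $t\neq0$, so they are nonzero and coprime. The equation $HY=\Delta X$ implies
\begin{equation}
y_1(t)\,Y_1(\bm e(t))+y_2(t)\,Y_2(\bm e(t))=0 .
\end{equation}
Thus the cubic $y_1$ divides the quadratic $Y_2(\bm e(t))$, which must vanish. Then $Y_1(\bm e(t))$ vanishes too. As the $\bm e(t)$ span $\mathbb C^3$, we get $Y(\bm e,\bm k_0)=0$.

Nondegeneracy of $\Delta$ and the absence of zeros of $H$ on the unit sphere of $\mathbb C^3$ are open conditions. The argument therefore applies to all real $\bm k$ near $\bm k_0$. Hence $Y=0$ identically, and $X=0$.

\emph{3. The solutions of $HY=\bar\Delta X$ are $X=Mv$, $Y=(\adj M^\dagger)v$, with $v\in\mathbb C^2$ constant.} Substitution shows that these are solutions. By step 2, $\bar\Delta$ is therefore not proportional to $\Delta$, and by step 1 the two are coprime. Conversely, multiplying the equation by $\adj M$ gives
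\begin{equation}
\Delta\,M^\dagger Y=\bar\Delta\,(\adj M)X .
\end{equation}
So $\Delta$ divides both entries of $(\adj M)X$. They have the same degrees as $\Delta$, hence $(\adj M)X=\Delta v$ with constant $v$, and $X=Mv$. Since $\det H\ne0$, $X$ determines $Y$.

Steps 2 and 3 justify Eqs.~(\ref{lin}) and (\ref{sol}). Indeed $M=\mathsf XV$ with a constant invertible $V$, so $G=VV^\dagger$ and $V=G^{1/2}U$.

\emph{4. Uniqueness.} Suppose $M'M'^\dagger=H$ and let $\Delta'=\det M'$. Then $\Delta'\bar\Delta'=\Delta\bar\Delta$, so by unique factorization $\bar\Delta'$ is proportional to $\Delta$ or to $\bar\Delta$. We also have
\begin{equation}
H\adj M'^\dagger=\bar\Delta'M' .
\end{equation}
Step 2 excludes the first possibility. Step 3 then gives $M'=MU$ with $U$ constant, and $MUU^\dagger M^\dagger=MM^\dagger$ forces $UU^\dagger=1$.

\emph{5. Stability.} Since $\Delta\ne0$, $\rho$ has rank two. The positive matrices of rank two form a smooth manifold, with tangent vectors $\delta\rho=\delta\cM\,\cM^\dagger+\cM\,\delta\cM^\dagger$. Suppose that $\delta H=\delta M\,M^\dagger+M\,\delta M^\dagger$ vanishes. Multiplying by $\adj M$ on the left and $\adj M^\dagger$ on the right gives
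\begin{equation}
\bar\Delta\,(\adj M)\,\delta M=-\Delta\,\delta M^\dagger\adj M^\dagger .
\end{equation}
As in step 3, $\delta M=MV$ with $V$ constant. Then $V+V^\dagger=0$, so $\delta\rho=0$.

The linear map $\rho\mapsto H$ is thus injective on the tangent space, which proves Eq.~(\ref{stab}) for $\rho'$ near $\rho$. For large $\rho'$ the inequality follows from $\|\rho'\|\le\Tr\rho'=9\langle\Tr H'\rangle$. The remaining $\rho'$ of rank at most two form a compact set, on which $\|H'-H\|$ has a positive minimum by step 4. This completes the proof.

\section{Regular Amplitudes}
\label{regular}

Fix a real $\bm k_0$. If an amplitude is not regular, then $\Delta$ is divisible by a nonconstant form in $\bm k$, or $\Delta(\bm e,\bm k_0)$ is degenerate, or the entries of $H(\bm e,\bm k_0)$ have a common zero $\bm e\ne0$. Each alternative is described by polynomial equations in the coefficients. For the first and the third this is the main theorem of elimination theory: the projection of an algebraic set along a projective space is algebraic \cite{Harris}.

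These amplitudes thus form the zero set of a real polynomial in $\re\cM$ and $\im\cM$. Given one regular amplitude, we can choose $\bm k_0$ so that this polynomial does not vanish there. Its zeros then have measure zero in any connected real-analytic family containing that amplitude.

It remains to check the two examples. We write $H=H_0+\bm\sigma\cdot\bm H$ and take $\bm k_0=(s,0,1)$ with $s>0$, so that
\begin{equation}
\begin{split}
\bm w&=(e_y,\ se_z-e_x,\ -se_y),\\
\bm\tau&=\big(e_x+se_z,\ e_y,\ \tfrac43e_z-\tfrac23se_x\big).
\end{split}
\end{equation}
At fixed $\bm k_0$ they also serve as regular examples for the $\Xi_b$ and $B$ decays.

For $M_{\rm I}$ we have $\Delta=-(a\bm w+b\bm\tau)^2$ and
\begin{equation}
\begin{split}
H_0&=(a\bm w+b\bm\tau)\cdot(\bar a\bm w+\bar b\bm\tau),\\
\bm H&=-2\im(a\bar b)\,\bm w\times\bm\tau .
\end{split}
\end{equation}
The map $\bm e\mapsto\bm\tau$ has determinant $\frac23(s^2+2)\neq0$. Hence $\bm H=0$ requires $\bm w=\lambda\bm\tau$. One solution is $\lambda=0$, $\bm e\propto\bm k_0$, for which $\bm\tau^2\ne0$. If $\lambda\ne0$, then $\bm k_0\cdot\bm\tau=0$, and we may scale $\bm e$ so that $e_z=s$ and $e_x=-(3s^2+4)$. The remaining equations give
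\begin{equation}
\lambda=\pm i\nu,\quad \nu^2=\frac{2(s^2+1)}{s^2+2},\quad
\bm\tau\propto(1,\lambda,-s).
\end{equation}
Again $\bm\tau^2\ne0$, because $1+s^2-\nu^2=s^2(s^2+1)/(s^2+2)$.

Choose $s$ such that $b^2+\nu^2a^2\ne0$. At all three solutions $H_0=(a\lambda+b)(\bar a\lambda+\bar b)\bm\tau^2$ is then nonzero. The determinant of $\bm e\mapsto a\bm w+b\bm\tau$ is a nonzero multiple of $b(b^2+\nu^2a^2)$, so $\Delta$ is nondegenerate. This proves (R2).

A factor of $\Delta$ depending only on $\bm k$ would divide
\begin{equation}
\begin{split}
\Delta(\bm k,\bm k)&=-\tfrac49b^2\,\bm k^2(\bm k^2+3k_z^2),\\
\Delta(\bm e_\pm,\bm k)&=-(\tfrac23b\pm ia)^2(k_x\pm ik_y)^2,
\end{split}
\end{equation}
where $\bm e_\pm=(1,\pm i,0)$. The second line is nonzero for at least one sign, and the first has no linear factor. This proves (R1).

For $M_{\rm II}$ put $\xi=\bm e\cdot\bm k$. Then $\Delta=a^2\xi^2+b^2\bm w^2+c^2\bm u^2$ and
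\begin{equation}
\begin{split}
H_0&=|a|^2\xi^2+|b|^2\bm w^2+|c|^2\bm u^2,\\
\tfrac12\bm H&=\xi\,[\im(a\bar b)\,\bm w+\im(a\bar c)\,\bm u]
-\im(b\bar c)\,\bm w\times\bm u .
\end{split}
\end{equation}
At $\bm k_0$ the forms $\xi,w_x,w_y$ are independent coordinates, with
\begin{equation}
\begin{gathered}
\bm w^2=(1+s^2)w_x^2+w_y^2,\qquad \bm u^2=w_x^2+w_y^2,\\
\bm w\times\bm u=(sw_x^2,\ sw_xw_y,\ w_x^2+w_y^2).
\end{gathered}
\end{equation}
Since $b^2+c^2\neq0$, $\Delta$ is nondegenerate for any $s$ with $(1+s^2)b^2+c^2\ne0$. Suppose that $H=0$. If $\xi\neq0$, the equations $\bm H\cdot\bm w=\bm H\cdot\bm u=0$ give $w_x=w_y=0$, and then $H_0\neq0$, a contradiction. If $\xi=0$, then $\bm w\times\bm u=0$, which gives $\bm e=0$. This proves (R2).

Finally, $\Delta(\bm k,\bm k)=a^2(\bm k^2)^2$, so the only possible irreducible factor in $\bm k$ alone is $\bm k^2$. But $\bm k^2=0$ and $\Delta=-c^2\ne0$ at $\bm k=(1,0,i)$, $\bm e=(0,1,0)$. This proves (R1).

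\section{Spin Sums}
\label{sums}

For a quadratic form $q(\bm e)$ and unit vectors $\bm n,\bm k$,
\begin{equation}
\begin{split}
\textstyle\sum_{\bm e\perp\bm n}q(\bm e)&=3\langle q\rangle-q(\bm n),\\
\big\langle(\bm n\cdot\bm k)^2q(\bm n)\big\rangle_{\bm n}
&=\tfrac1{15}\big[3\langle q\rangle+2q(\bm k)\big].
\end{split}
\label{quad}
\end{equation}
Take $q=\Tr[(1+\alpha\,\bm\sigma\cdot\bm p)H]$. The first identity gives $9q(\bm n)=3\langle I\rangle_{\bm n}-2I$. Since $q=2(H_0+\alpha\bm H\cdot\bm p)$, averaging over $\bm p$ yields Eq.~(\ref{inv}).

The two identities together give
\begin{equation}
\big\langle(2-5\cos^2\chi)I\big\rangle
=3\big\langle\Tr H(\bm k,\bm k)\big\rangle=\Tr F\rho,
\end{equation}
where
\begin{equation}
F=3\,\big\langle\,|\bm k\rangle\langle\bm k|_\psi\otimes
|\bm k\rangle\langle\bm k|_\phi\big\rangle_{\bm k}.
\end{equation}
Its components are $F_{ij,i'j'}=\frac15(\delta_{ij}\delta_{i'j'}+\delta_{ii'}\delta_{jj'}+\delta_{ij'}\delta_{ji'})$. Acting on multiples of the identity, antisymmetric tensors and symmetric traceless tensors, it gives $1$, $0$ and $2/5$. Hence $F=P_0+\frac25P_2$, which is Eq.~(\ref{filter}).

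For pure $S=1$ we have $H(\bm k,\bm k)=0$, so $\cos\chi$ has density $\frac38(1+\cos^2\chi)$. Its second and fourth moments are $2/5$ and $9/35$. The variance of the weight is $25(9/35-4/25)=17/7$.

To prove Eq.~(\ref{rJ}), note that $FA=0$ implies $\Tr F\rho=\Tr FBB^\dagger$. So $r_J$ lies between the extreme eigenvalues of $\Pi_JF\Pi_J$ on the range of $\Pi_J$. The rotations relating the spin bases of the two pairs do not change these eigenvalues. A common rotation commutes with both operators, a rotation of the $\Lambda$ commutes with $F$, and a rotation of the $\phi$ commutes with $\Pi_J$.

A spin-$1/2$ system has no rank-two polarization, so $\Pi_{1/2}|\bm k\rangle\langle\bm k|_\psi\Pi_{1/2}=\frac13\Pi_{1/2}$, and therefore $\Pi_{1/2}F\Pi_{1/2}=\frac13\Pi_{1/2}$. Now let $j$ be the total spin of all three particles, and fix its projection.
\begin{itemize}
\item For $j=1/2$ there are two states, with $S=0,1$. The trace of $F$ is $1$, which leaves $1-\frac13=\frac23$ for $J=3/2$.
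\item For $j=3/2$ there are two states, with $S=1,2$. The trace is $\frac25$, which leaves $\frac25-\frac13=\frac1{15}$.
\item For $j=5/2$ there is one state, with $S=2$ and $J=3/2$, which gives $\frac25$.
\end{itemize}
These are the eigenvalues for $J=3/2$, and Eq.~(\ref{rJ}) follows.

\section{Pole, Spin and Parity}
\label{JP}

Fix $\theta$, and write Eq.~(\ref{pole}) as $\cM=\mathcal N(m)/(m-\zeta)$, with $\zeta=m_P-i\Gamma/2$ and $\mathcal N$ polynomial. Let $\cM'=\mathcal N'(m)/(m-\zeta')$ give the same distribution. By Appendix~\ref{regular}, $\cM$ is regular for all but finitely many real $m$. Hence $\rho'=\rho$ at infinitely many masses, and so for all real $m$, since both are rational functions.

The column spaces of $\mathcal N$ and $\mathcal N'$ then agree, so $\mathcal N'=\mathcal NV(m)$ with a rational $2\times2$ matrix $V$. At each complex $m$ some $2\times2$ minor of $\mathcal N$ is nonzero. Thus $V$ has no poles and is a polynomial. On the real axis
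\begin{equation}
VV^\dagger=\frac{|m-\zeta'|^2}{|m-\zeta|^2}
\end{equation}
is bounded, so $V$ is constant. Letting $m\to\infty$ shows that $V$ is unitary, and then $\zeta'=\zeta$, because both lie in the lower half-plane. Setting $m=\zeta$ gives $B'B'^\dagger=BB^\dagger$.

The problem is now that of an isolated resonance, which we treat in the manner of Byers and Fenster \cite{Byers}. In the $J/\psi\,\Lambda$ frame the momenta of the $\Lambda_b$ and the $\phi$ are collinear. For a fixed $\phi$ helicity, the two $\Lambda_b$ helicities populate at most two distinct spin projections $\mu$ of the resonance along this axis, with weights $\omega_\mu\ge0$. The corresponding block of $BB^\dagger$ is
\begin{equation}
\mathcal R_{\beta\beta'}=h_\beta\bar h_{\beta'}\sum_\mu \omega_\mu\,
d^J_{\mu\lambda}(\theta)\,d^J_{\mu\lambda'}(\theta),
\end{equation}
where $\beta=(\lambda_\psi,\lambda_\Lambda)$ and $\lambda=\lambda_\psi-\lambda_\Lambda$. For a state of parity $\eta$, the decay couplings obey $h_{-\beta}=\eta(-1)^{J-1/2}h_\beta$ \cite{JW}. The entries of $\mathcal R$ are trigonometric polynomials, so an interval of $\theta$ fixes them everywhere.

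The Clebsch--Gordan series gives
\begin{equation}
\begin{split}
\mathcal R_{\beta\beta'}={}&h_\beta\bar h_{\beta'}(-1)^{\frac12-\lambda'}
\sum_{L=0}^{2J}t_L\,d^L_{0,\lambda-\lambda'}(\theta)\\
&\times\langle J\lambda;J,-\lambda'|L,\lambda-\lambda'\rangle,
\end{split}
\label{CG}
\end{equation}
where the polarization of rank $L$ is
\begin{equation}
t_L=\sum_\mu(-1)^{\mu-\frac12}\omega_\mu\,\langle J\mu;J,-\mu|L0\rangle .
\end{equation}
The Clebsch--Gordan coefficients with $L=2J$ are positive. Also, $\langle J\mu;J,-\mu|2J-1,0\rangle$ equals $\mu\,\langle J\mu;J,-\mu|2J,0\rangle$ times a nonzero constant. As at most two values of $\mu$ occur, $t_{2J}$ and $t_{2J-1}$ vanish together only if all the weights vanish.

Since $\lambda$ is half-integral and hence nonzero, every nonzero diagonal entry $\mathcal R_{\beta\beta}$ is a polynomial in $\cos\theta$ of degree $2J$ or $2J-1$. The number $2J$ is odd, so this degree determines $J$.

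If $t_{2J}\ne0$, divide the coefficient of $d^{2J}_{0,2\lambda}$ in $\mathcal R_{\beta,-\beta}$ by that of $d^{2J}_{00}$ in $\mathcal R_{\beta\beta}$. By Eq.~(\ref{CG}), the ratio has the sign
\begin{equation}
(-1)^{2\lambda}\,\eta\,(-1)^{J-1/2}=\eta\,(-1)^{J+1/2},
\end{equation}
which determines the parity.

\begin{thebibliography}{99}
\bibitem{CMS} A.~M.~Sirunyan \emph{et al.} (CMS), Phys. Lett. B \textbf{802}, 135203 (2020).
\bibitem{Magas} V.~Magas, \`A.~Ramos, R.~Somasundaram and J.~Tena Vidal, Phys. Rev. D \textbf{102}, 054027 (2020), arXiv:2004.01541.
\bibitem{LHCbX} R.~Aaij \emph{et al.} (LHCb), Phys. Rev. Lett. \textbf{118}, 022003 (2017); \textbf{127}, 082001 (2021).
\bibitem{Pcs1} R.~Aaij \emph{et al.} (LHCb), Sci. Bull. \textbf{66}, 1278 (2021).
\bibitem{Pcs2} R.~Aaij \emph{et al.} (LHCb), Phys. Rev. Lett. \textbf{131}, 031901 (2023).
\bibitem{Wang} E.~Wang, J.~J.~Xie, L.~S.~Geng and E.~Oset, Phys. Rev. D \textbf{97}, 014017 (2018).
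\bibitem{Molina} R.~Molina and E.~Oset, Phys. Rev. D \textbf{80}, 114013 (2009).
\bibitem{Wu} J.~J.~Wu, R.~Molina, E.~Oset and B.~S.~Zou, Phys. Rev. Lett. \textbf{105}, 232001 (2010).
\bibitem{Liu} W.-Y.~Liu, W.~Hao, G.-Y.~Wang, Y.-Y.~Wang, E.~Wang and D.-M.~Li, arXiv:2012.01804.
\bibitem{Lyu} W.-T.~Lyu and E.~Oset, arXiv:2601.20630.
\bibitem{LHCbMI} R.~Aaij \emph{et al.} (LHCb), Phys. Rev. Lett. \textbf{117}, 082002 (2016), arXiv:1604.05708.
\bibitem{Kloet} W.~M.~Kloet, W.-T.~Chiang and F.~Tabakin, arXiv:nucl-th/9803042.
\bibitem{Kanachova} V.~Kanachova, F.~Liu and Z.~Tu, arXiv:2609.11151.
\bibitem{Li} Y.~Li, X.~Hu and L.~Zhang, arXiv:2611.22701.
\bibitem{Eberhard} P.~Eberhard and M.~L.~Good, Phys. Rev. \textbf{120}, 1442 (1960).
\bibitem{Doncel} M.~G.~Doncel, L.~Michel and P.~Minnaert, Fortschr. Phys. \textbf{24}, 259 (1976).
\bibitem{Barrelet} E.~Barrelet, Nuovo Cim. A \textbf{8}, 331 (1972).
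\bibitem{Bruck} Yu.~M.~Bruck and L.~G.~Sodin, Opt. Commun. \textbf{30}, 304 (1979). For a review, see P.~Grohs, S.~Koppensteiner and M.~Rathmair, arXiv:1901.07911.
\bibitem{Usevich} K.~Usevich, J.~Flamant, M.~Clausel and D.~Brie, arXiv:2308.15106.
\bibitem{Chung} S.~U.~Chung, \emph{Spin Formalisms}, CERN 71-8 (1971).
\bibitem{PDG} S.~Navas \emph{et al.} (Particle Data Group), Phys. Rev. D \textbf{110}, 030001 (2024).
\bibitem{Belle} K.~Abe \emph{et al.} (Belle), arXiv:hep-ex/0505038.
\bibitem{OsetRamos} E.~Oset and A.~Ramos, Eur. Phys. J. A \textbf{44}, 445 (2010).
\bibitem{Harris} J.~Harris, \emph{Algebraic Geometry: A First Course} (Springer, 1992), Lecture 3.
\bibitem{Byers} N.~Byers and S.~Fenster, Phys. Rev. Lett. \textbf{11}, 52 (1963).
\bibitem{JW} M.~Jacob and G.~C.~Wick, Ann. Phys. \textbf{7}, 404 (1959).
\end{thebibliography}

\end{document}
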